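# The first nonzero cofactor: a short proof for Pólya's permanent problem over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinar, Guterman, Kuzma and Orel proved that for $n\ge3$ no bijection of the $n\times n$ matrices over a large finite field of odd characteristic converts the permanent into the determinant. We give a short proof valid for every finite field of odd characteristic. It uses one cofactor expansion and the fact that $m$ homogeneous linear equations over $\mathbb F_q$ hold with probability at least $q^{-m}$. The same argument gives the exact count for $n=3$ and improves the constants in two bounds of Hunter, Kwan and Sauermann.

## 1. Introduction

Let $A=(a_{ij})$ be a uniformly random matrix in $M_n(\mathbb F_q)$, with permanent $\operatorname{per}A=\sum_{\sigma\in S_n}\prod_i a_{i\sigma(i)}$. Put
$$
p_n=\Pr(\operatorname{per}A\ne0),\qquad d_n=\Pr(\det A\neq0)=\prod_{k=1}^n(1-q^{-k}).
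$$
The formula for $d_n$ is classical: each row must avoid the span of the preceding rows. Also $p_2=d_2$, since negating $a_{12}$ turns a $2\times2$ permanent into a determinant.

**Theorem.** *Let $q$ be an odd prime power and let $n\ge3$. Then*
$$
p_n>(1-q^{-n})\,p_{n-1}.\tag{1}
$$
*Consequently $p_n>d_n$, and no bijection $\Phi:M_n(\mathbb F_q)\to M_n(\mathbb F_q)$ satisfies $\operatorname{per}A=\det\Phi(A)$ for all $A$.*

**Previous results.** Dolinar, Guterman, Kuzma and Orel [4, Theorem 2.1] proved that no such $\Phi$ exists when $q\ge q_0(n)$ is odd, and for every odd $q$ when $n=3$. The theorem above contains both statements.

Budrevich and Guterman [3] proved $p_n>d_n$ for all odd $q$ and all $n\ge3$. Bassalygo [1] gave a shorter proof, and Budrevich [2] improved the estimates. Hunter, Kwan and Sauermann [6, Theorem 1.3] obtained the first gap $p_n-d_n$ that stays bounded away from zero as $n\to\infty$. Sun, Yang and Zeng [7] then proved that $p_n\to1-1/q$, as conjectured in [5].

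**What is new.** The inequality $p_n>d_n$ is known. The contribution of this note is the recurrence (1) and its proof, which sorts matrices by their first nonzero cofactor. Section 2 is the entire proof and uses none of the cited results. Section 3 compares it with earlier proofs. Section 4, which is not needed for the theorem, derives explicit bounds.

## 2. Proof of the theorem

Expand along the last column:
$$
\operatorname{per}A=a_{1n}C_1+\dots+a_{nn}C_n,
$$
where $C_i$ is the permanent of $A$ with row $i$ and column $n$ deleted. Let $E_i$ be the event that $C_i$ is the first nonzero term of $C_1,\dots,C_n$. The last column is independent of the $C_i$, and a nonzero linear form vanishes with probability $q^{-1}$. Hence
$$
p_n=(1-q^{-1})\sum_{i=1}^n\Pr(E_i).\tag{2}
$$

Choose all rows except row $i$. This determines $C_i$, which is nonzero with probability $p_{n-1}$. The conditions $C_1=\dots=C_{i-1}=0$ are now $i-1$ homogeneous linear equations in row $i$, so they hold with conditional probability at least $q^{-(i-1)}$. Thus
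$$
\Pr(E_i)\ge q^{-(i-1)}p_{n-1}.\tag{3}
$$

For $i=3$ this inequality is strict. Indeed, with positive probability the chosen rows, without their last entries, form the matrix $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)\oplus I_{n-3}$. Then $C_3=2\ne0$, and the two equations $C_1=0$ and $C_2=0$ are identical, so they hold with probability at least $q^{-1}>q^{-2}$.

Substituting in (2) gives
$$
p_n>(1-q^{-1})\bigl(1+q^{-1}+\dots+q^{-(n-1)}\bigr)p_{n-1}=(1-q^{-n})\,p_{n-1}.
$$
Since $p_2=d_2$ and $d_n=(1-q^{-n})d_{n-1}$, induction yields $p_n>d_n$. A bijection $\Phi$ with $\operatorname{per}A=\det\Phi(A)$ would force $p_n=d_n$. ∎

## 3. Comparison with earlier proofs

The proof in [4] classifies matrices by the rank of their matrix of permanental cofactors. It runs a simultaneous induction on upper and lower bounds, compares asymptotic expansions in $q$, and treats $n=3$ by a separate enumeration. None of this is needed above.

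The simplest earlier method known to me is row exposure, as in [6, Lemma 2.3 and Corollary 2.4] and [7, Lemma 2.2]. Call a $k\times n$ matrix *good* if some $k\times k$ submatrix has nonzero permanent. Given a good matrix, one selects such a submatrix and borders it by a new row and each of the other $n-k$ columns. One checks that the resulting $n-k$ permanents are linearly independent forms in the new row. So the matrix stays good with probability at least $1-q^{k-n}$, and multiplying over $k$ gives $p_n\ge d_n$. Strictness then requires a case in which the enlarged permanents span a space of dimension greater than $n-k$.

That argument is also short. The proof in Section 2 removes two of its ingredients.

1. **There is no auxiliary statement about rectangular matrices.** The induction is on $p_n$ itself. Only the $n$ cofactors of one fixed column appear, instead of minors of every order on adaptively chosen sets of columns.

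2. **No linear independence has to be proved.** In row exposure the linear equations describe failure, so their rank must be bounded from below. Here they describe success, so it suffices that $m$ equations have rank at most $m$. For strictness, it suffices that one equation occurs twice.

The recurrence also gives more. It says that $p_n/d_n$ is strictly increasing for $n\ge2$. Since $d_n>1-\sum_{k\ge1}q^{-k}\ge\frac12$, it follows at once that
$$
p_n-d_n\ge\tfrac12\,(p_3/d_3-1)>0\qquad(n\ge3).
$$
This gap is independent of $n$. To obtain such a gap, [6] supplements row exposure with a rank analysis of the matrix of $(n-2)\times(n-2)$ permanents, Markov's inequality and Mantel's theorem.

Two ingredients of Section 2 are standard. The reduction to the event that some cofactor is nonzero appears in [5, 6]. Nonzero permanents with a repeated row or column are used, for example, in [5].

I have not consulted the full texts of [1, 2, 3]. My account of them rests on their abstracts and on the descriptions in [5, 6, 7]. According to [5, 6], those earlier results do not give a gap independent of $n$, which (1) gives immediately.

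## 4. Explicit bounds

For $n=3$ the loss in (3) can be read off exactly. This recovers the enumeration in [4, Lemma 3.1].

**Proposition.** *For odd $q$ we have $p_3=d_3+(q-1)^5/q^7$.*

*Proof.* Let the three rows begin with $(a,b)$, $(c,d)$ and $(x,y)$. Then
$$
C_1=dx+cy,\qquad C_2=bx+ay,\qquad C_3=ad+bc.
$$
For $i=1$, (3) is an equality. It is also an equality for $i=2$, because $C_2\neq0$ implies $(x,y)\ne(0,0)$, so that $C_1$ is a nonzero form in row 2.

If $C_3\ne0$, the system $C_1=C_2=0$ in $(x,y)$ has rank 2 when $ad\neq bc$ and rank 1 when $ad=bc$. The second case occurs for exactly $(q-1)^3$ quadruples $(a,b,c,d)$, namely those with $ad=bc\neq0$. Hence
$$
\Pr(E_3)=q^{-2}p_2+\frac{(q-1)^3}{q^4}\,(q^{-1}-q^{-2}).
$$
Substitute in (2) and use $(1-q^{-3})p_2=d_3$. ∎

**Corollary.** *For every odd prime power $q$ and every $n\ge3$,*
$$
p_n-d_n>\frac1{8q^2}\qquad\text{and}\qquad \Pr(\operatorname{per}A=0)<\frac1q+\frac5{q^3}.
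$$
*The constant $5$ cannot be replaced by a smaller absolute constant.*

For comparison, the proof in [6] gives the gap $1/(50q^2)$ for sufficiently large $n$, and the constant $11$ in place of $5$. For fixed $q$ and $n\to\infty$, the result of [7] is stronger.

*Proof.* Put $t=1/q\le1/3$ and
$$
\rho=\prod_{k=4}^n(1-t^k)\ \ge\ 1-\frac{t^4}{1-t}\ \ge\ \frac{53}{54}.
$$
We have $d_n=\rho d_3$, and (1) gives $p_n\ge\rho p_3$. By the Proposition,
$$
p_n-d_n\ge\rho\,t^2(1-t)^5\ge\frac{53}{54}\cdot\frac{32}{243}\,t^2>\frac{t^2}{8}.
$$
Expanding the formula in the Proposition gives
$$
p_3=1-t-5t^3+11t^4-9t^5+4t^6-t^7.\tag{4}
$$
By (2) we have $p_3\le1-t$, and therefore
$$
p_n\ge\rho p_3\ge p_3-t^4=1-t-5t^3+t^4(10-9t)+t^6(4-t)>1-t-5t^3.
$$
Finally, letting $q\to\infty$ in (4) shows that no constant smaller than $5$ works for $n=3$. ∎
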